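\documentclass[a4paper,10pt]{article}
\usepackage[left=2.3cm,right=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\free}[1]{K\langle #1\rangle}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\begin{document}

\title{Rewriting Theory for Associative and Lie Algebras:\\
A Negative Answer to the Embedding Problem\\ for Finite Gr\"obner--Shirshov Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
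A finite Gr\"obner--Shirshov basis solves the word problem of an algebra and of all its finitely generated subalgebras. We show that the converse fails over every field, both for associative and for Lie algebras: some finitely presented algebra with solvable word problem embeds into no algebra with a finite Gr\"obner--Shirshov basis. Our associative example has a finite convergent presentation, yet it has no non-zero homomorphism to an algebra with a finite Gr\"obner basis, for any generators and any monomial order. Over fields that are not algebraic over a finite field, a second obstruction excludes all finite convergent presentations, whatever the reason for their termination. It applies to an algebra with five generators and five quadratic relations which has a regular language of normal forms and a finite free bimodule resolution. These results answer linear versions of Bauer's embedding question. The original question, for monoids, is not settled here.
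\end{abstract}

\section{Motivation}

Finite convergent rewriting is the standard method for solving word problems. Squier~\cite{Squier} showed that it is not universal, since some finitely presented monoids with solvable word problem fail a homological finiteness condition that every finite convergent presentation enforces. Such conditions do not pass to submonoids, and so they leave open a question going back to Bauer (see~\cite{Bauer,OK}): \emph{does every finitely presented monoid with solvable word problem embed into a monoid with a finite convergent presentation?} A positive answer would be a counterpart in rewriting theory of Higman's embedding theorem~\cite{Higman61}. Positive answers are known for more permissive formalisms, namely two-phase rewriting~\cite{Bauer} and conditional rewriting~\cite{Deiss}. For groups, recent preprints show that homological finiteness does not obstruct embeddings at all~\cite{OpenAI1,OpenAI2}.

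The same question arises for algebras over a field $K$. Here the analogue of Higman's theorem is due to Belyaev~\cite{Belyaev}, and there are two notions of a finite complete presentation. \emph{Gr\"obner--Shirshov bases}~\cite{BC} orient relations by a monomial order. \emph{Convergent presentations}~\cite{Bergman,GHM} allow any terminating orientation. We have found no answer to the embedding question for either notion in the literature.

This paper makes two contributions. The first is a negative answer for Gr\"obner--Shirshov bases over every field (Section~\ref{sec:orders}). The second is a negative answer for all convergent presentations over every field that is not algebraic over a finite field (Section~\ref{sec:forms}). We then transfer these results to Lie algebras (Section~\ref{sec:lie}), and record what the first one gives for monoids (Section~\ref{sec:monoids}).

\section{High-level overview of key concepts and results}\label{sec:overview}

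Associative algebras have a unit, but homomorphisms are not required to preserve it. Thus our statements also exclude embeddings into corners.

\paragraph{Monomial orders} Under a monomial order, no word rewrites to a word that contains it as a scattered subword. This makes it possible to list all finite Gr\"obner bases among a computable family of algorithms that always halt, and then to diagonalize against the family.

\begin{theorem}\label{thm:C}
There is a finite rewriting system with coefficients in $\bZ$ such that, over every field $K$, it is a convergent presentation of a non-zero algebra $C$ with the following property: every homomorphism from $C$ to an algebra with a finite Gr\"obner basis is zero.
\end{theorem}

In particular, finite convergent presentations are strictly more expressive than finite Gr\"obner bases, even if one may change generators and pass to subalgebras.

\paragraph{Integral forms} A finite rewriting system mentions only finitely many scalars, so rewriting never needs new denominators. A finite presentation, in contrast, can force infinitely many of them. For $q\in K^\times$ write $[n]:=1+q+\dots+q^{n-1}$, with $[0]:=0$. If $K$ is not algebraic over a finite field, then $q$ can be chosen so that
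\begin{equation}\label{eq:q}
[n]\neq 0\quad\text{for all } n\geq 1\,.
\end{equation}
Indeed, take $q=1$ in characteristic $0$, and take $q$ transcendental over the prime field otherwise.

\begin{theorem}\label{thm:B}
Let $q\in K^\times$ satisfy~\eqref{eq:q}, and let
\begin{equation}\label{eq:B}
B:=K\langle\, x,y,h,g,v \mid hx=qxh+x,\;\; hv=v,\;\; yx=1,\;\; yv=1,\;\; gh=1\,\rangle\,.
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item $B$ is non-zero, has solvable word problem, and has a regular language of words as a basis.
\item $B$ has a resolution of length two by finitely generated free $B$-bimodules.
\item Every homomorphism from $B$ to an algebra with a finite convergent presentation is zero.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) say that $B$ passes the usual necessary tests for having a finite convergent presentation: solvability of the word problem, regularity of normal forms, and homological finiteness~\cite{Anick,GHM}.

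\paragraph{Lie algebras} We prove both theorems for actions by multiplication operators and not just for homomorphisms. This covers adjoint actions.

\begin{theorem}\label{thm:L}
Over every field $K$ there is a finitely presented Lie algebra with solvable word problem that embeds into no Lie algebra with a finite Gr\"obner--Shirshov basis. If $K$ is not algebraic over a finite field, there is one that does not even embed into the commutator algebra of an associative algebra with a finite convergent presentation.
\end{theorem}

\paragraph{Relation to earlier work} The individual tools are classical. Higman's lemma is the standard means of bounding derivations that decrease in a simplification order~\cite{CT}. Convergent systems with arbitrarily hard word problems were built by Bauer and Otto~\cite{BO}, using Davis's machines that halt from every configuration~\cite{Davis}. Our Lemma~\ref{lem:machine} is a variant of their construction. The diagonal argument is in the tradition of Boone and Rogers~\cite{BR}. That monic Gr\"obner bases over a ring give free modules is known~\cite{Bergman,Li}, and reduction modulo a maximal ideal is a standard device. Our contribution is to turn these facts into obstructions that pass to subalgebras, and to exhibit finitely presented algebras that violate them.

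\section{Linear rewriting theory}\label{sec:pre}

The published results that we use are stated in Appendix~\ref{app:background}.

\subsection{Convergent presentations and Gr\"obner bases}

\begin{definition}
A \emph{rewriting system} consists of a finite alphabet $Y$ and a set of rules $\ell\to f$, where $\ell$ is a non-empty word and $f\in\free{Y}$. It presents the quotient $A$ of $\free{Y}$ by the ideal generated by all $\ell-f$. It is \emph{finite} if it has finitely many rules.

For words $w,w'$ we write $w\rhd w'$ if $w=a\ell b$ for some rule $\ell\to f$ and $w'$ has non-zero coefficient in $afb$. A word is \emph{irreducible} if it has no left-hand side as a factor. The system is \emph{terminating} if there is no infinite chain $w_0\rhd w_1\rhd\cdots$. It is \emph{convergent} if it is terminating and the irreducible words are linearly independent in $A$.
\end{definition}

In a convergent system the irreducible words form a basis of $A$, because termination implies that they span.

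\begin{definition}
A \emph{monomial order} is a well-order on words such that $w'<w$ implies $aw'b<awb$. A \emph{Gr\"obner basis} is a convergent system for which some monomial order satisfies $w'<w$ whenever $w\rhd w'$.
\end{definition}

We say that a finitely generated algebra has \emph{solvable word problem} if, for each finitely generated subfield of $K$, one can decide whether a given polynomial in the generators with coefficients in that subfield is zero in the algebra. This holds whenever there is a convergent presentation whose rules can be applied effectively and have coefficients in a finitely generated subfield.

\subsection{Actions by multiplication operators}

The algebra $A^e:=A\otimes A^{\mathrm{op}}$ acts on $A$ by $(a\otimes b)\,m:=amb$.

\begin{definition}\label{def:vector}
Let $E=\free{X}/I$ with $X$ finite. An element $m$ of an algebra $A$ is an \emph{$E$-vector} if there is a unital homomorphism $\theta:\free{X}\to A^e$ such that $\theta(f)\,m=0$ for all $f\in I$.
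\end{definition}

\begin{example}\label{ex:hom}
Let $\varphi:E\to A$ be a homomorphism, and set $\theta(a):=\varphi(a)\otimes 1$ for $a\in X$. Then $\theta(f)\,\varphi(1)=\varphi(f+I)$ for all $f$, so $\varphi(1)$ is an $E$-vector. Moreover, $\varphi(1)=0$ only if $\varphi=0$. To exclude non-zero homomorphisms from $E$ to $A$, it therefore suffices to show that $A$ has no non-zero $E$-vector.
\end{example}

\section{The obstruction from monomial orders}\label{sec:orders}

We first note that a convergent presentation can encode any decidable set in a way that survives in all non-zero quotients.

\begin{lemma}\label{lem:machine}
For every decidable set $D\subseteq\bN$ there are a finite rewriting system, each of whose right-hand sides is a word or $0$, and words $p,b,s$ with the following properties. The system is convergent over every field, and in the algebra that it presents
\begin{equation}\label{eq:machine}
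p\,b^n s=\begin{cases}1&\text{if } n\in D\,,\\ 0&\text{if } n\notin D\,.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:machine}.
\end{proof}

The set $D$ to which we apply the lemma is defined by diagonalization. It must not depend on the field, so we work with generic coefficients.

\begin{definition}
A \emph{test} consists of the following finite data:
\begin{enumerate}[label=(\roman*)]
\item a polynomial ring $Z=\bZ[t_1,\dots,t_r]$ and finitely many generators of an ideal $J\subseteq Z$;
\item a finite alphabet $Y$ and a finite list of rules $\ell\to f$ with $f\in Z\langle Y\rangle$;
\item an element $\mu\in Z\langle Y\rangle$ and three operators $P,Q,S\in Z\langle Y\rangle\otimes_Z Z\langle Y\rangle^{\mathrm{op}}$.
\end{enumerate}
The rules are not assumed to be terminating or convergent. We fix a computable enumeration $\tau_0,\tau_1,\dots$ of all tests.
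\end{definition}

Given $n$, use the data of $\tau_n$ to form $f_n:=PQ^nS\,\mu\in Z\langle Y\rangle$. For each word $w$ occurring in $f_n$, grow a tree of words with root $w$ as follows.
\begin{itemize}
\item If a node contains one of its proper ancestors as a scattered subword, it is a leaf, and we say that $\tau_n$ \emph{fails}.
\item Otherwise, if the node is irreducible, it is a leaf.
\item Otherwise, apply the first applicable rule at its leftmost occurrence. The children of the node are the words occurring in the result.
\end{itemize}
Each tree is finitely branching. By Higman's lemma it has no infinite branch, so it is finite by K\"onig's lemma. If $\tau_n$ does not fail, the trees rewrite $f_n$ into a $Z$-linear combination $\hat f_n$ of irreducible words. Define
\begin{equation}\label{eq:D}
D:=\{\,n\in\bN\mid \tau_n \text{ does not fail, and all coefficients of } \hat f_n \text{ lie in } J\,\}\,.
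\end{equation}
Membership in finitely generated ideals of $Z$ is uniformly decidable, so $D$ is decidable. Let $C$ be the algebra presented by the system of Lemma~\ref{lem:machine} for this set. It is non-zero because the empty word is irreducible.

\begin{proposition}\label{prop:C}
An algebra with a finite Gr\"obner basis has no non-zero $C$-vector.
\end{proposition}
\begin{proof}
Let $A$ have a finite Gr\"obner basis on an alphabet $Y$, with monomial order $<$. Suppose that $m\in A$ is a non-zero $C$-vector, with associated homomorphism $\theta$.

Choose representatives in $\free{Y}$ and $\free{Y}^e$ for $m$, $\theta(p)$, $\theta(b)$ and $\theta(s)$. Replace each non-zero coefficient in these representatives, and in the rules, by its own indeterminate $t_i$. Let $\pi:\bZ[t_1,\dots,t_r]\to K$ substitute the original coefficients back. The ideal $J:=\ker\pi$ is finitely generated by Hilbert's basis theorem. We have thus obtained a test, in which $\mu,P,Q,S$ lift $m,\theta(p),\theta(b),\theta(s)$. Let $n$ be its index.

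We claim that $\tau_n$ does not fail. Every word $u$ satisfies $1\leq u$, since otherwise $1>u>u^2>\cdots$. Inserting letters therefore never decreases a word, so a scattered subword of $w$ is at most $w$. The lifted rules involve the same words as the original ones, so every node of our trees is strictly smaller than its proper ancestors. Hence it contains none of them as a scattered subword, which proves the claim.

After applying $\pi$, each rewriting step is an identity in $A$. Thus $\pi(\hat f_n)$ is an expansion of $\theta(pb^ns)\,m$ in irreducible words. These words are linearly independent, so~\eqref{eq:D} gives
\[
n\in D\quad\Longleftrightarrow\quad \theta(pb^ns)\,m=0\,.
\]
On the other hand, $m$ is a $C$-vector. By~\eqref{eq:machine}, the element $\theta(pb^ns)\,m$ equals $m\neq0$ if $n\in D$, and equals $0$ if $n\notin D$. This is a contradiction.
\end{proof}

Theorem~\ref{thm:C} follows from Proposition~\ref{prop:C} and Example~\ref{ex:hom}.

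\begin{remark}
The proof never has to recognize which tests come from Gr\"obner bases, nor to compute the monomial order. The order may be non-computable, and the field may be uncountable.
\end{remark}

\section{The obstruction from integral forms}\label{sec:forms}

Theorem~\ref{thm:C} shows that the previous argument cannot extend to arbitrary convergent presentations. For those we use the coefficients instead. Throughout this section, $q\in K^\times$ satisfies~\eqref{eq:q}, and $B$ is the algebra~\eqref{eq:B}.

\subsection{Divisible elements}

\begin{definition}
An algebra has an \emph{integral form} if it has a basis whose structure constants lie in a finitely generated subring of $K$.
\end{definition}

\begin{lemma}\label{lem:form}
An algebra with a finite convergent presentation has an integral form.
\end{lemma}
\begin{proof}
Let $k$ be the subring generated by the coefficients of the rules. By well-founded induction on $\rhd$, every word is equal in the algebra to a $k$-linear combination of irreducible words. This applies in particular to the product of two irreducible words.
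\end{proof}

\begin{example}
The first two relations of $B$ describe the number operator of the $q$-deformed Heisenberg--Weyl algebra, with $x$ as the creation operator and $v$ as the vacuum. The relation $hx=x(qh+1)$ gives, by induction on $n$,
\begin{equation}\label{eq:number}
hx^n=x^n\,(q^nh+[n])\,,\qquad\text{and hence}\qquad hx^nv=[n+1]\,x^nv\,.
\end{equation}
The single relation $gh=1$ now inverts all these eigenvalues at once. Multiplying the second identity on the left by $y^{n+1}g$, and using $y^{n+1}x^nv=yv=1$, we obtain
\begin{equation}\label{eq:divisible}
1=[n+1]\;y^{n+1}g\,x^nv\qquad\text{in } B, \text{ for all } n\geq0\,.
\end{equation}
\end{example}

\begin{proposition}\label{prop:B}
An algebra with an integral form has no non-zero $B$-vector.
\end{proposition}
\begin{proof}
Let $\mathcal{E}$ be a basis of $A$ with structure constants in a finitely generated subring $k$. Suppose that $m\neq0$ is a $B$-vector, with associated homomorphism $\theta$. Let $c\neq0$ be one of the coordinates of $m$. Enlarge $k$, keeping it finitely generated, so that it contains
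\begin{itemize}
\item $q$, $q^{-1}$ and $c^{-1}$;
\item the coordinates of $m$;
\item the coordinates of $\theta(x),\theta(y),\theta(h),\theta(g),\theta(v)$ in the basis $\mathcal{E}\otimes\mathcal{E}$.
\end{itemize}
The $k$-span $\Lambda$ of $\mathcal{E}$ contains $m$ and is preserved by these five operators. By~\eqref{eq:divisible},
\[
m=[n+1]\;\theta(y^{n+1}gx^nv)\,m\;\in\;[n+1]\,\Lambda\qquad(n\geq0)\,.
\]
Comparing coordinates shows that $c\in[n]\,k$ for every $n\geq1$. Since $c$ is a unit of $k$, so is every $[n]$.

Let $\mathfrak{m}$ be a maximal ideal of $k$. The field $k/\mathfrak{m}$ is finitely generated as a ring, hence finite. If $q$ maps to $1$ in this field, let $n$ be its characteristic. Otherwise let $n$ be the multiplicative order of the image of $q$. In both cases $[n]\in\mathfrak{m}$, which is impossible for a unit.
\end{proof}

Together with Lemma~\ref{lem:form} and Example~\ref{ex:hom}, this proves Theorem~\ref{thm:B}(iii).

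\begin{remark}
Lemma~\ref{lem:form} holds, with the same proof, for infinite convergent systems whose coefficients lie in a finitely generated ring. Thus attaching application conditions to finitely many linear rules does not help, as long as their valid instances form a convergent presentation. This contrasts with the positive result for monoids in~\cite{Deiss}. Monoid algebras also have integral forms, so $B$ has no non-zero homomorphism to any monoid algebra.
\end{remark}

\subsection{Normal forms and homological finiteness}

It remains to show that $B$ is well-behaved. Let $X=\{x,y,h,g,v\}$ and $F=\free{X}$, and let $I\subseteq F$ be the ideal generated by
\[
\rho_1=hx-qxh-x\,,\quad \rho_2=hv-v\,,\quad\rho_3=yx-1\,,\quad\rho_4=yv-1\,,\quad\rho_5=gh-1\,.
\]
Call a word over $X$ \emph{normal} if it has none of the factors
\[
hx\,,\quad hv\,,\quad yx\,,\quad yv\,,\quad gx^nh\,,\quad gx^nv\qquad(n\geq0)\,.
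\]
The normal words form a regular language that contains the empty word.

\begin{proposition}\label{prop:basis}
The normal words form a basis of $B$, and the expansion of a word in this basis is computable. The $B$-bimodule $I/I^2$ is free on the classes of $\rho_1,\dots,\rho_5$.
\end{proposition}
\begin{proof}
We treat both claims at once by presenting the free algebra $F$ on the larger alphabet $X\cup\{e_1,\dots,e_5\}$, with relations $e_i=\rho_i$. Define
\begin{equation}\label{eq:corrections}
\varepsilon_0:=e_5\,,\qquad
\varepsilon_{n+1}:=q^{-1}(\varepsilon_nx-gx^ne_1)\,,\qquad
\delta_n:=\frac{q^n}{[n+1]}\,(\varepsilon_nv-gx^ne_2)\,,
\end{equation}
and consider the rules
\begin{equation}\label{eq:rules}
\begin{gathered}
hx\to qxh+x+e_1\,,\qquad hv\to v+e_2\,,\qquad yx\to1+e_3\,,\qquad yv\to1+e_4\,,\\
\alpha_n:\;gx^nh\to q^{-n}(x^n-[n]\,gx^n)+\varepsilon_n\,,\qquad
\beta_n:\;gx^nv\to\frac{1}{[n+1]}\,x^nv+\delta_n\qquad(n\geq0)\,.
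\end{gathered}
\end{equation}

\emph{Termination.} Each word in $\varepsilon_n$ has at most $n$ letters from $X$, and each word in $\delta_n$ has at most $n+1$. So every step along $\rhd$ lowers the number of letters from $X$, except for the replacement of $hx$ by $xh$. That replacement keeps this number fixed and lowers the number of pairs formed by an $h$ and a later $x$. Hence the system terminates.

\emph{Ambiguities.} No left-hand side is a factor of another. Each begins with $y$, $g$ or $h$, and the only place where one of these letters occurs in a later position is the end of $gx^nh$. The ambiguities are therefore $gx^nhx$ and $gx^nhv$. We use the identity $[n+1]=[n]+q^n$.

Applying $\alpha_n$ to $gx^nhx$ gives
\[
q^{-n}(x^{n+1}-[n]\,gx^{n+1})+\varepsilon_nx\,.
\]
Rewriting $hx$ first and then applying $\alpha_{n+1}$ gives
\[
q^{-n}(x^{n+1}-[n+1]\,gx^{n+1})+q\,\varepsilon_{n+1}+gx^{n+1}+gx^ne_1\,.
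\]
These are equal by~\eqref{eq:corrections}.

Applying $\alpha_n$ and then $\beta_n$ to $gx^nhv$ gives
\[
\frac{1}{[n+1]}\,x^nv-q^{-n}[n]\,\delta_n+\varepsilon_nv\,.
\]
Rewriting $hv$ first and then applying $\beta_n$ gives
\[
\frac{1}{[n+1]}\,x^nv+\delta_n+gx^ne_2\,.
\]
These are equal by~\eqref{eq:corrections}, since $1+q^{-n}[n]=q^{-n}[n+1]$. By the diamond lemma, the system is convergent.

\emph{The presented algebra.} The first four rules and $\alpha_0$ are the relations $e_i=\rho_i$. In the first computation above, $\alpha_{n+1}$ is used once, with coefficient $q\neq0$. In the second, $\beta_n$ is used with coefficients $-q^{-n}[n]$ and $1$, whose difference is non-zero. By induction on $n$, the two computations therefore derive all rules~\eqref{eq:rules} from the relations $e_i=\rho_i$. So the system presents $F$, and $F$ has the basis
\begin{equation}\label{eq:Fbasis}
w_0\,e_{i_1}w_1\cdots e_{i_r}w_r\qquad(r\geq0,\;\; w_0,\dots,w_r\text{ normal})\,.
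\end{equation}

\emph{Conclusion.} For $j\geq 1$, the ideal $I^j$ is spanned by the words that contain at least $j$ of the letters $e_i$. No rule lowers the number of these letters. Hence $I^j$ is spanned by the basis elements~\eqref{eq:Fbasis} with $r\geq j$. It follows that $B=F/I$ has the normal words as a basis, and expansions are computed by the rules~\eqref{eq:rules} with all $e_i$ set to $0$. It also follows that $I/I^2$ has the basis $w_0e_iw_1$, with $w_0$ and $w_1$ normal. This says that it is free as a $B$-bimodule on $e_1,\dots,e_5$.
\end{proof}

Theorem~\ref{thm:B}(i) is immediate. Substituting the proposition into the exact sequence~\eqref{eq:sequence} of Appendix~\ref{app:background} gives the resolution
\[
0\to B\otimes K^5\otimes B\to B\otimes K^5\otimes B\to B\otimes B\to B\to0\,,
\]
which proves Theorem~\ref{thm:B}(ii).

\section{Application scenario 1: Lie algebras}\label{sec:lie}

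We now attach to each finitely presented associative algebra a finitely presented Lie algebra that inherits its obstructions.

\begin{definition}
Let $E=\free{X}/I$, where $X$ is finite and $I$ is generated by a finite set $\mathcal{R}$. Let $X'=\{a'\mid a\in X\}$ be a copy of $X$. For $f\in\free{X}$, write $f(\ad)$ for the operator obtained by substituting $\ad\,a$ for each $a\in X$. The Lie algebra $L(E)$ has generators $X\cup X'\cup\{m\}$ and relations
\begin{equation}\label{eq:lie}
[a,c']=0\,,\qquad [a,m]=[a',m]\,,\qquad \rho(\ad)\,m=0\qquad(a,c\in X,\;\rho\in\mathcal{R})\,.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:lie}
Let $E$ be as above.
\begin{enumerate}[label=(\roman*)]
\item In $L(E)$ we have $f(\ad)\,m=0$ for all $f\in I$.
\item If $E\neq0$, then $m\neq0$ in $L(E)$.
\item If $E$ is one of the algebras $B$ and $C$, then $L(E)$ has solvable word problem.
\end{enumerate}
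\end{lemma}
\begin{proof}
(i) Let $w=a_1\cdots a_j$ be a word over $X$. The first two families of relations give
\[
w(\ad)\,m=(\ad\,a_j')\cdots(\ad\,a_1')\,m\,.
\]
Primed operators commute with unprimed ones, so for $\rho\in\mathcal{R}$ and any word $u$,
\[
(u\rho w)(\ad)\,m=u(\ad)\,(\ad\,a_j')\cdots(\ad\,a_1')\,\rho(\ad)\,m=0\,.
\]

(ii) Let $\Lie(E)$ be the free Lie algebra on the vector space $E$. Let $a\in X$ act on it by the derivation extending left multiplication by $a$ on $E$. Let $a'$ act by the derivation extending right multiplication by $a$. The two families of derivations commute, so we may form
\[
L':=\Lie(E)\rtimes\big(\Lie(X)\times\Lie(X')\big)\,,
\]
where $\Lie(X)$ and $\Lie(X')$ are free. The relations~\eqref{eq:lie} hold in $L'$ with $m:=1\in E$. This defines a homomorphism $L(E)\to L'$, and shows that $m\neq0$.

(iii) We show that this homomorphism is injective. By (i), the map $f+I\mapsto f(\ad)\,m$ is well defined on $E$, and it extends to a homomorphism $\Lie(E)\to L(E)$. It intertwines the actions of $X$ and $X'$, because
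\[
[a,f(\ad)\,m]=(af)(\ad)\,m\,,\qquad [a',f(\ad)\,m]=f(\ad)\,[a,m]=(fa)(\ad)\,m\,.
\]
It therefore extends to a homomorphism $L'\to L(E)$. The composite $L(E)\to L'\to L(E)$ fixes the generators, so the first map is injective.

Now $\Lie(E)$ embeds into the tensor algebra of $E$, while $\Lie(X)$ and $\Lie(X')$ embed into free associative algebras. Both $B$ and $C$ have a basis of words in which products are computable. So we can compute the image in $L'$ of any Lie polynomial and test whether it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Let $\psi$ be a Lie homomorphism from $L(E)$ to the commutator algebra of an associative algebra $A$. By Lemma~\ref{lem:lie}(i), $\psi(m)$ is an $E$-vector, with
\[
\theta(a):=\psi(a)\otimes1-1\otimes\psi(a)\qquad(a\in X)\,.
\]

Take $E=C$. A Lie algebra with a finite Gr\"obner--Shirshov basis embeds into the commutator algebra of its universal enveloping algebra, and the latter has a finite Gr\"obner basis. By Proposition~\ref{prop:C}, every homomorphism from $L(C)$ to such a Lie algebra kills $m$. By Lemma~\ref{lem:lie}, $m\neq0$ and $L(C)$ has solvable word problem. This proves the first statement.

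For the second statement take $E=B$, and use Lemma~\ref{lem:form} and Proposition~\ref{prop:B} in the same way.
\end{proof}

\section{Application scenario 2: monoids}\label{sec:monoids}

The right-hand sides of the rules for $C$ are words or $0$. Replace $0$ by a new letter $z$, and add the relations $az=za=z$ for all letters $a$, including $z$. This gives a finitely presented monoid $M$ with a zero $z$. Since $z$ is a central idempotent, $K[M]\cong C\times K$ with $C\cong K[M](1-z)$. In particular, $z\neq1$ and $M$ has solvable word problem.

\begin{corollary}
Let $N$ be a monoid with a finite convergent string rewriting system whose rules decrease in some monomial order. Then every semigroup homomorphism $M\to N$ is constant.
\end{corollary}
\begin{proof}
The rewriting system is a finite Gr\"obner basis for $K[N]$. Extend a homomorphism $\varphi:M\to N$ linearly. By Theorem~\ref{thm:C}, it vanishes on $K[M](1-z)$. Hence $\varphi(w)=\varphi(wz)=\varphi(z)$ for all $w\in M$.
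\end{proof}

Non-embeddability for this restricted class of string rewriting systems is to be expected from the known bounds on derivation lengths~\cite{CT}. The corollary says that a positive answer to Bauer's question could not rely on monomial orders. It does not answer that question.

\section{Conclusion and outlook}

Finite Gr\"obner--Shirshov bases do not capture solvability of the word problem, even up to embedding. This holds over every field, for associative and for Lie algebras. Over fields that are not algebraic over a finite field, the same is true of all finite convergent presentations of associative algebras, and it remains true for algebras with regular normal forms and finite free bimodule resolutions.

Two cases remain open here. One is that of arbitrary convergent presentations over fields that are algebraic over a finite field. The other is Bauer's original question for monoids. Neither of our obstructions can decide them. The first applies to an algebra that already has a finite convergent presentation. The second is void in both cases, since monoid algebras have integral forms, and since no $q$ satisfies~\eqref{eq:q} over such a field.

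\appendix

\section{Background material}\label{app:background}

\paragraph{Diamond lemma~\cite{Bergman}} An \emph{ambiguity} is a word formed by two distinct occurrences of left-hand sides that overlap, or of which one contains the other. A terminating rewriting system is convergent if and only if, for each ambiguity, the two resulting polynomials can be rewritten to a common polynomial. The system may have infinitely many rules. The partial order required in~\cite{Bergman} is the transitive closure of $\rhd$.

\paragraph{Higman's lemma~\cite{Higman52}} In every infinite sequence of words over a finite alphabet, some word is a scattered subword of a later one.

\paragraph{Commutative algebra} There is an algorithm that decides, given $f,f_1,\dots,f_j\in\bZ[t_1,\dots,t_r]$, whether $f$ lies in the ideal generated by $f_1,\dots,f_j$ (see~\cite{Aschenbrenner}). A field that is finitely generated as a ring is finite, by the Nullstellensatz over $\bZ$.

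\paragraph{The relation bimodule~\cite{Lewin,Dicks}} If $E=\free{X}/I$ and $KX$ denotes the span of $X$, there is an exact sequence of $E$-bimodules
\begin{equation}\label{eq:sequence}
0\to I/I^2\to E\otimes KX\otimes E\to E\otimes E\to E\to0\,.
\end{equation}

\paragraph{Lie algebras (see~\cite{BC})} A Gr\"obner--Shirshov basis in a free Lie algebra is also a Gr\"obner basis in the free associative algebra, for the degree-lexicographic order. There it presents the universal enveloping algebra. By the Poincar\'e--Birkhoff--Witt theorem, every Lie algebra over a field embeds into its universal enveloping algebra.

\section{Proof of Lemma~\ref{lem:machine}}\label{app:machine}

\paragraph{Machines as rewriting systems} We use two disjoint copies $\Gamma^L,\Gamma^R$ of a finite tape alphabet $\Gamma$, end markers $\lm$ and $\rmk$, and a finite set $\Sigma$ of states. Two states $\acc,\rej$ are final. Every other state faces either left or right. Let $W:=(\Gamma^L)^*\,\Sigma\,(\Gamma^R)^*$. A \emph{configuration} is a word $\lm w\rmk$ with $w\in W$.

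A \emph{program} is a finite set of rules of the forms
\[
\sigma a^R\to w\,,\quad \sigma\rmk\to w\rmk\quad(\sigma\text{ facing right})\,,\qquad
a^L\sigma\to w\,,\quad \lm\sigma\to\lm w\quad(\sigma\text{ facing left})\,,
\]
with $a\in\Gamma$ and $w\in W$, and with at most one rule for each left-hand side. A program is thus a deterministic one-tape machine that can sense the ends of its tape, and can insert and delete cells.

\paragraph{A program that always halts} Following Davis~\cite{Davis}, we construct a program that halts from \emph{every} configuration and that takes $\lm\sigma_0(b^R)^n\rmk$ to $\lm\acc\rmk$ if $n\in D$, and to $\lm\rej\rmk$ otherwise. Here $\sigma_0$ is a start state and $b\in\Gamma$.

Let $T$ be a Turing machine with a one-way infinite tape that decides $D$ on unary inputs. Our tape has an input track, a clock track and a work track. The letter $b$ is a cell whose only content is an input mark. The program runs in rounds of three stages.
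\begin{enumerate}
\item Append a cell that carries only a clock mark, and untick all clock marks.
\item Reset the work track to the initial configuration of $T$ on the initial block of input marks.
\item While there is an unticked clock mark, tick it and perform one step of $T$ on the work track, appending a blank cell if necessary. If $T$ halts, delete all cells and enter the corresponding final state. If the clock marks run out, start a new round.
\end{enumerate}
Stages 1 and 2, each iteration in stage 3, and the final deletion are each implemented by a bounded number of sweeps from marker to marker. No sweep inserts more than one cell. An iteration that does not find a head of $T$ on the work track halts the program.

From an arbitrary configuration, the program therefore halts or reaches the start of a round, because stage 3 uses up the unticked marks. From that point on, the initial block of input marks is fixed, and the rounds simulate $T$ correctly for more and more steps. Since $T$ halts on every input, so does the program.

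\paragraph{The rewriting system} Add to the program the two rules
\begin{equation}\label{eq:final}
\lm\acc\rmk\to1\,,\qquad \lm\rej\rmk\to0\,.
\end{equation}
Then~\eqref{eq:machine} holds for the words $p:=\lm\sigma_0$, $b^R$ and $s:=\rmk$.

There are no ambiguities. Each left-hand side contains exactly one state. A letter to the left of that state lies in $\Gamma^L\cup\{\lm\}$, and a letter to its right lies in $\Gamma^R\cup\{\rmk\}$. So two occurrences of left-hand sides that share a letter share their state. But a state faces in only one direction, and the final states occur only in the left-hand sides~\eqref{eq:final}, so the two occurrences coincide.

It remains to prove termination. Suppose that there is an infinite chain along $\rhd$. Program rules preserve the number of states in a word, and the rules~\eqref{eq:final} lower it or end the chain. After discarding an initial segment, we may assume that only program rules are used.

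Define the \emph{territory} of an occurrence of a state as the longest factor containing it that lies in $\{1,\lm\}\,W\,\{1,\rmk\}$. Distinct territories are disjoint, and a step rewrites only within the territory of its state. Before and after the step, that territory begins with a letter outside $\Gamma^R\cup\{\rmk\}$ and ends with a letter outside $\Gamma^L\cup\{\lm\}$. The step therefore leaves all other territories unchanged.

Some territory is rewritten infinitely often. Supplying its missing end markers, if any, gives a configuration from which the program does not halt, a contradiction. The system is thus terminating and has no ambiguities, so it is convergent over every field by the diamond lemma. \qed

\end{document}
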